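\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\snorm}[1]{\lVert#1\rVert}
\newcommand{\sang}[1]{\langle #1 \rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\mbf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\msf}{\mathsf}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the cylindrical width bound for transitive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
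Sah, Sawhney, and Zhao proved that a finite transitive set of unit vectors in $\mb{R}^d$ always has a $k$-dimensional orthogonal projection of radius $O(1/\sqrt{\log(d/k)})$, provided that $k\le d/(\log d)^C$. We give a short proof, which includes the group theory that they quote from Green. It yields the optimal bound $O(1/\sqrt{\log(2d/k)})$ for all $1\le k\le d$, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A finite set of unit vectors that looks the same from each of its points must be nearly flat in high dimensions. To make this precise, call a set of unit vectors in $\mb{R}^d$ or $\mb{C}^d$ \emph{transitive} if it is an orbit of a group of orthogonal or unitary maps, respectively. Green~\cite{Gre20} proved the following, answering a question of Zhao.

\begin{theorem}[Green~\cite{Gre20}]\label{thm:green}
For every finite transitive set $X$ of unit vectors in $\mb{R}^d$, $d\ge2$, some unit vector $\mbf{w}$ satisfies $\sup_{\mbf{x}\in X}|\sang{\mbf{x},\mbf{w}}| = O(1/\sqrt{\log d})$.
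\end{theorem}

Sah, Sawhney, and Zhao~\cite[Theorems~1.2 and~1.3]{SSZ21} replaced the direction $\mbf{w}$ by a $k$-dimensional subspace, over both $\mb{R}$ and $\mb{C}$. They obtained the bound $O(1/\sqrt{\log(d/k)})$ for $k\le d/(\log(3d))^C$, and conjectured that no restriction on $k$ is needed~\cite[Conjecture~1.4]{SSZ21}.

We give a simpler proof of their theorems. It works for every $k$, so it also proves this conjecture. We use $a\lesssim b$ to mean $a=O(b)$, and all implied constants are absolute.

\begin{theorem}\label{thm:real}
For all $1\le k\le d$ and every finite transitive set $X$ of unit vectors in $\mb{R}^d$, the orthogonal projection onto some real $k$-dimensional subspace $W$ satisfies
\[
\sup_{\mbf{x}\in X}\snorm{\proj_W\mbf{x}}_2\lesssim\frac{1}{\sqrt{\log(2d/k)}}.
\]
\end{theorem}

As in \cite{Gre20,SSZ21}, the main argument takes place over $\mb{C}$.

\begin{theorem}\label{thm:complex}
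For all $1\le k\le d$ and every finite transitive set $X$ of unit vectors in $\mb{C}^d$, the same bound holds for some complex $k$-dimensional subspace $W$.
\end{theorem}

By \cite[Theorem~1.5]{SSZ21}, both bounds are sharp up to a constant factor for every $k$.

The outline of the proof is Green's. One chooses $W$ at random in a way that depends only on the group, and reduces to permutation groups and primitive groups. The former are handled by averaging over many scales. The latter are shown, following Collins~\cite{Col08}, either to be small or to contain a large normal alternating subgroup. From \cite{SSZ21} we take the idea of using a random subspace of the first $m$ coordinates at each scale $m$. The simplifications are as follows.
\begin{enumerate}
\item The estimate for permutations follows from the inequalities of H\"older and Hardy and a standard lemma on random projections. This replaces the auxiliary norm, the delocalized subspaces, and Selberg's inequality in \cite[Section~4]{SSZ21}.
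\item That estimate allows the permuted objects to be subspaces of unequal dimensions, and it makes use of their full dimension. As a result, the two reductions of \cite[Section~3]{SSZ21} collapse to a restriction to a single subspace, and no factors of $\log d$ are lost.
\item The structure of primitive groups, which \cite{SSZ21} imports from \cite{Gre20}, is proved here in about a page, by counting the conjugates of a few generators of the socle.
\item The passage from $\mb{C}$ to $\mb{R}$ uses the spectral theorem in place of restricted invertibility.
\end{enumerate}

\begin{remark}
No result of \cite{Gre20} or \cite{SSZ21} is used in the proof. Beyond textbook material, we need only the classical bounds on degrees of representations of simple groups stated in Theorem~\ref{thm:simple}. Through its first part, our proof depends on the classification of finite simple groups, as the earlier proofs do.
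\end{remark}

\section{Proof strategy}\label{sec:strategy}

Following \cite{Gre20,SSZ21}, we look for one random subspace that is good on average for each orbit of a given group.

\begin{definition}\label{def:F}
For $G\leqslant\msf{U}(\mb{C}^d)$ and $1\le k\le d$, put
\[
F_k(G)=\inf_W\ \sup_{\snorm{\mbf{v}}_2=1}\ \mb{E}\sup_{g\in G}\snorm{\proj_W(g\mbf{v})}_2^2,
\]
where the infimum is over all distributions of a random subspace $W\subseteq\mb{C}^d$ of dimension at least $k$.
\end{definition}

Note that $F_k(G)$ is nondecreasing in $k$ and is at most $1$.

\begin{theorem}\label{thm:F}
For every finite $G\leqslant\msf{U}(\mb{C}^d)$ and $1\le k\le d$, we have $F_k(G)\lesssim1/\log(2d/k)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:complex} given Theorem~\ref{thm:F}]
Let $G$ consist of the unitary maps that preserve $X$ and fix $X^\perp$ pointwise. It acts faithfully and transitively on $X$, so it is finite and $X=G\mbf{v}$ for any $\mbf{v}\in X$. By Theorem~\ref{thm:F}, some subspace $W$ of dimension at least $k$ has $\sup_{\mbf{x}\in X}\snorm{\proj_W\mbf{x}}_2^2\lesssim1/\log(2d/k)$. Any $k$-dimensional subspace of $W$ will do.
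\end{proof}

\subsection{Preliminaries}

\begin{definition}\label{def:blocks}
A \emph{block system} for $G\leqslant\msf{U}(\mb{C}^d)$ is an orthogonal decomposition $\mb{C}^d=V_1\oplus\cdots\oplus V_n$ into nonzero subspaces, called \emph{blocks}, that are permuted by $G$. We call $G$ \emph{primitive} if its only block system is the one with $n=1$.
\end{definition}

The blocks may have different dimensions, and $G$ need not permute them transitively. Reducible groups will therefore need no separate treatment.

\subsection{Reductions}

The first step lets us restrict to any one block of a finest block system.

\begin{proposition}\label{prop:reduction}
Take a block system for $G\leqslant\msf{U}(\mb{C}^d)$ with as many blocks as possible. Let $V_1$ be any block, and let $H\leqslant\msf{U}(V_1)$ be the group induced on $V_1$ by its stabilizer in $G$. Then $H$ is primitive, and $F_k(G)\le F_k(H)$ for $1\le k\le\dim V_1$.
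\end{proposition}

This is useful when some block is large. When all blocks are small we argue directly, and $G$ does not even have to be finite.

\begin{proposition}\label{prop:permutation}
Let $1\le k\le d$. If $G\leqslant\msf{U}(\mb{C}^d)$ has a block system whose blocks all have dimension at most $k$, then $F_k(G)\lesssim1/\log(2d/k)$.
\end{proposition}

A second application of Proposition~\ref{prop:permutation}, together with the group theory, gives the primitive case.

\begin{proposition}\label{prop:primitive}
Let $1\le k\le d$. If $G\leqslant\msf{U}(\mb{C}^d)$ is finite and primitive, then $F_k(G)\lesssim1/\log(2d/k)$.
\end{proposition}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Take a block system with as many blocks as possible, and put $\ell=\lfloor\sqrt{dk}\rfloor$, so that $k\le\ell\le d$. If every block has dimension at most $\ell$, then Proposition~\ref{prop:permutation} gives
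\[
F_k(G)\le F_\ell(G)\lesssim1/\log(2d/\ell).
\]
Otherwise some block has dimension $b>\sqrt{dk}$, and Propositions~\ref{prop:reduction} and~\ref{prop:primitive} give
\[
F_k(G)\lesssim1/\log(2b/k).
\]
Both $2d/\ell$ and $2b/k$ are at least $\sqrt{2d/k}$, so we are done in either case.
\end{proof}

\subsection{Paper outline}
Sections~\ref{sec:reduction}, \ref{sec:permutation}, and~\ref{sec:primitive} contain the proofs of Propositions~\ref{prop:reduction}, \ref{prop:permutation}, and~\ref{prop:primitive}, in that order. Section~\ref{sec:real} derives Theorem~\ref{thm:real} from Theorem~\ref{thm:complex}.

\section{Reduction to primitive representations}\label{sec:reduction}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $V_1,\ldots,V_t$ be the blocks in the $G$-orbit of $V_1$, and choose $\gamma_j\in G$ with $\gamma_jV_j=V_1$. A block system for $H$ is carried by $\gamma_j^{-1}$ to a decomposition of $V_j$ that does not depend on the choice of $\gamma_j$. Splitting $V_1,\ldots,V_t$ in this way, and keeping the other blocks, therefore gives a block system for $G$. By maximality, $H$ is primitive.

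Let $\mbf{v}$ be a unit vector and put $\mbf{v}_j=\proj_{V_j}\mbf{v}$. Each $g\in G$ maps some $V_j$ with $j\le t$ onto $V_1$. Then $g\gamma_j^{-1}$ stabilizes $V_1$, and $\proj_{V_1}(g\mbf{v})=g\mbf{v}_j=(g\gamma_j^{-1})\gamma_j\mbf{v}_j$. Hence every subspace $W\subseteq V_1$ satisfies
\[
\sup_{g\in G}\snorm{\proj_W(g\mbf{v})}_2^2\le\sum_{j=1}^t\sup_{h\in H}\snorm{\proj_W(h\gamma_j\mbf{v}_j)}_2^2.
\]
Taking expectations over a random $W\subseteq V_1$ and using $\sum_j\snorm{\gamma_j\mbf{v}_j}_2^2\le1$ gives $F_k(G)\le F_k(H)$.
\end{proof}

\section{Block permutation groups}\label{sec:permutation}

We begin with a form of Milman's estimate for random projections of a set (cf.~\cite[Section~7.7]{Ver18}), and include the usual proof.

\begin{lemma}\label{lem:projection}
Let $1\le k\le m$, and let $X=X_1\cup\cdots\cup X_s$ be a union of nonempty subsets of the unit ball of $\mb{C}^m$. Suppose that $\mb{E}\sup_{\mbf{x}\in X_j}|\sang{\mbf{x},\mbf{w}}|\le M$ for each $j$, where $\mbf{w}$ is a uniformly random unit vector. Then a uniformly random $k$-dimensional subspace $W\subseteq\mb{C}^m$ satisfies
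\[
\mb{E}\sup_{\mbf{x}\in X}\snorm{\proj_W\mbf{x}}_2^2\lesssim M^2+\frac{k+\log s}{m}.
\]
\end{lemma}

\begin{proof}
Write $W=U\mb{C}^k$ with $U\in\msf{U}(\mb{C}^m)$ uniformly random, and let $\mc{N}$ be a $1/2$-net of the unit sphere of $\mb{C}^k$ with $|\mc{N}|\le25^k$ \cite[Corollary~4.2.13]{Ver18}. Each $p_j(\mbf{w})=\sup_{\mbf{x}\in X_j}|\sang{\mbf{x},\mbf{w}}|$ is a $1$-Lipschitz seminorm. Its maximum $R_j$ on the unit sphere of $W$ equals $\sup_{\mbf{x}\in X_j}\snorm{\proj_W\mbf{x}}_2$, and $R_j\le\max_{\mbf{u}\in\mc{N}}p_j(U\mbf{u})+R_j/2$. Thus
\[
\sup_{\mbf{x}\in X}\snorm{\proj_W\mbf{x}}_2\le2(M+Y),\qquad\text{where }Y=\max_{j\le s,\ \mbf{u}\in\mc{N}}\bigl(p_j(U\mbf{u})-M\bigr)_+.
\]
Each $U\mbf{u}$ is uniform on the sphere. Concentration of Lipschitz functions \cite[Theorem~5.1.4]{Ver18} and a union bound give $\mb{P}[Y^2>\tau]\le\min\{1,\,2s\cdot25^ke^{-cm\tau}\}$ for an absolute constant $c>0$. Integrating over $\tau>0$ yields $\mb{E}Y^2\lesssim(k+\log s)/m$.
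\end{proof}

We also use Hardy's inequality \cite[Theorem~326]{HLP52} with exponent $3/2$: for $y_1,\ldots,y_d\ge0$,
\begin{equation}\label{eq:hardy}
\sum_{m=1}^d\Bigl(\frac{y_1+\cdots+y_m}{m}\Bigr)^{3/2}\le3^{3/2}\sum_{i=1}^dy_i^{3/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:permutation}]
Since $F_k(G)\le1$, we may assume $d\ge2k$. Then
\[
L:=\sum_{m=k}^d\frac1m\ge\log(d/k)\ge\frac12\log(2d/k).
\]
Choose orthonormal coordinates in which every block is spanned by consecutive coordinate vectors, and identify $\mb{C}^m$ with the span of the first $m$ coordinate vectors. We sample $W$ in two steps: pick $m\in\{k,\ldots,d\}$ with probability $1/(Lm)$, and then let $W$ be a uniformly random $k$-dimensional subspace of $\mb{C}^m$.

For $\mbf{x}\in\mb{C}^d$, define $\widetilde{\mbf{x}}\in\mb{R}^d$ by $\widetilde{x}_i=\snorm{\proj_V\mbf{x}}_2/\sqrt{\dim V}$, where $V$ is the block containing the $i$-th coordinate vector. Fix a unit vector $\mbf{v}$. Every element of $G$ maps blocks isometrically onto blocks, so the vectors $\widetilde{\mbf{x}}$ with $\mbf{x}\in G\mbf{v}$ are all rearrangements of a single sequence $a_1\ge\cdots\ge a_d\ge0$, and $\sum_ia_i^2=1$. The averages $b_m=\frac1m\sum_{i\le m}a_i^{4/3}$ are nonincreasing, and \eqref{eq:hardy} gives $\sum_mb_m^{3/2}\lesssim1$.

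Condition on $m$. The blocks that meet the first $m$ coordinates occupy exactly the first $m'$ coordinates, for some $m\le m'\le m+k\le2m$. By the power mean inequality within each block, every $\mbf{x}\in G\mbf{v}$ satisfies
\[
\sum_{i\le m}|x_i|^{4/3}\le\sum_{i\le m'}\widetilde{x}_i^{\,4/3}\le m'b_{m'}\le2mb_m.
\]
A uniformly random unit vector $\mbf{w}\in\mb{C}^m$ has $\mb{E}\snorm{\mbf{w}}_4^4=2/(m+1)$, so H\"older's inequality gives
\[
\mb{E}\sup_{\mbf{x}\in G\mbf{v}}|\sang{\mbf{x},\mbf{w}}|\le(2mb_m)^{3/4}\,\mb{E}\snorm{\mbf{w}}_4\le2m^{1/2}b_m^{3/4}.
\]
Apply Lemma~\ref{lem:projection} with $s=1$ to the projection of $G\mbf{v}$ onto $\mb{C}^m$, and then average over $m$:
\[
\mb{E}\sup_{g\in G}\snorm{\proj_W(g\mbf{v})}_2^2
\lesssim\sum_{m=k}^d\frac{1}{Lm}\Bigl(mb_m^{3/2}+\frac km\Bigr)
=\frac1L\sum_{m=k}^d\Bigl(b_m^{3/2}+\frac{k}{m^2}\Bigr)\lesssim\frac1L.\qedhere
\]
\end{proof}

\section{Primitive representations}\label{sec:primitive}

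The symmetric group $\mf{S}_n$ and the alternating group $A_n$ act on $\mb{C}^n$ by permuting coordinates, and they preserve the hyperplane $\mbf{1}^\perp$ of vectors with sum zero. We quote two facts about simple groups.

\begin{theorem}\label{thm:simple}
Let $S$ be a nonabelian finite simple group with an irreducible complex projective representation of degree $D\ge2$.
\begin{enumerate}
\item[(a)] If $S$ is not alternating, then $\log|S|\lesssim(\log D)^2$.
\item[(b)] If $S=A_n$ with $n$ sufficiently large and $D\le n^{3/2}$, then the representation is projectively equivalent to $\mbf{1}^\perp$.
\end{enumerate}
\end{theorem}

Part (a) follows from the classification and the bounds of Landazuri and Seitz~\cite{LS74}: a group of Lie type of rank $\ell$ over $\mb{F}_q$ has $\log|S|\lesssim\ell^2\log q$ and $\log D\gtrsim\ell\log q$. For (b), when $n$ is large, $\mbf{1}^\perp$ is the only nontrivial irreducible representation of $A_n$ of degree below $n(n-3)/2$~\cite{Ras77}, and projective representations that do not lift to $A_n$ have degree at least $2^{\lfloor(n-2)/2\rfloor}$~\cite{KT12}; see also \cite[Section~3]{BNOT15}.

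The next lemma is a variant of Green's inverse theorem \cite[Proposition~4.2]{Gre20}. Its setup is the standard Clifford theory of primitive groups, as in \cite{Col08,Gre20}. We have a power of $d$ to spare, so a crude count finishes the proof.

\begin{lemma}\label{lem:structure}
Let $d$ be sufficiently large, let $G\leqslant\msf{U}(\mb{C}^d)$ be finite and primitive, and let $Z$ be the subgroup of scalar matrices in $G$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\log[G:Z]\lesssim d^{3/4}$.
\item[(ii)] For some $n\ge d^{2/3}$ and $r\ge1$, there is a unitary identification of $\mb{C}^d$ with $\mbf{1}^\perp\otimes\mb{C}^r\subseteq\mb{C}^n\otimes\mb{C}^r$ under which every element of $G$ has the form $\sigma\otimes u$, with $\sigma\in\mf{S}_n$ and $u\in\msf{U}(\mb{C}^r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isotypic components of a normal subgroup of $G$ form a block system. Hence each normal subgroup acts on $\mb{C}^d$ as a multiple of one irreducible representation. In particular, every abelian normal subgroup lies in $Z$.

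Let $N/Z$ be the socle of $G/Z$, that is, the product of its minimal normal subgroups. The centralizer $C_G(N)$ is normal in $G$, and $C_G(N)\cap N$ is abelian and normal, hence equal to $Z$. So $C_G(N)/Z$ contains no minimal normal subgroup of $G/Z$, which means that
\begin{equation}\label{eq:centralizer}
C_G(N)=Z.
\end{equation}
Like the socle of any finite group, $N/Z$ is a direct product $S_0\times S_1\times\cdots\times S_t$, where $S_0$ is abelian and normal in $G/Z$, and $S_1,\ldots,S_t$ are nonabelian simple groups permuted by conjugation. Write $S_i=N_i/Z$.

We first show that $|S_0|\le d^2$. The center of $N_0$ is abelian and normal in $G$, so it equals $Z$. As $N_0/Z$ is abelian, each $x\in N_0\setminus Z$ is therefore conjugate to $\lambda x$ for some scalar $\lambda\ne1$, which forces $\tr x=0$. So coset representatives of $Z$ in $N_0$ are pairwise orthogonal for the inner product $\tr(xy^*)$ on $d\times d$ matrices, and there are at most $d^2$ of them.

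Next we bound $t$. For distinct $i,j\ge1$ and $y\in N_j$, the commutator map $x\mapsto[x,y]$ induces a homomorphism $S_i\to Z$, which must be trivial. Thus $N_1,\ldots,N_t$ commute with one another. Their product is normal in $G$, so $\mb{C}^d$ is a multiple of one irreducible representation $U_1\otimes\cdots\otimes U_t$ of $N_1\times\cdots\times N_t$. Each $U_i$ is an irreducible projective representation of $S_i$, and $\dim U_i\ge2$ because $N_i$ is not scalar. Therefore
\begin{equation}\label{eq:tensor}
2^t\le\prod_{i=1}^t\dim U_i\le d.
\end{equation}

\emph{Case 1: no $S_i$ is an alternating group of degree at least $d^{2/3}$.}
Any finite group $S$ can be generated by at most $\log_2|S|$ elements, and an alternating group by two. By Theorem~\ref{thm:simple}(a) and the bound on $|S_0|$, each of $S_0,\ldots,S_t$ is thus generated by $O(\log^2d)$ elements and has $\log|S_i|\lesssim d^{2/3}\log d$. By \eqref{eq:tensor}, it follows that $\log[N:Z]\lesssim d^{2/3}\log^2d$, and that $N$ is generated by $Z$ and elements $x_1,\ldots,x_m$ with $m\lesssim\log^3d$.

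The $G$-conjugates of $x_j$ lie in $N$ and have the same determinant. A coset of $Z$ contains at most $d$ matrices of a given determinant, so $x_j$ has at most $d\,[N:Z]$ conjugates. By \eqref{eq:centralizer}, the coset $gZ$ is determined by $gx_1g^{-1},\ldots,gx_mg^{-1}$. Hence
\[
\log[G:Z]\le m\log\bigl(d\,[N:Z]\bigr)\lesssim d^{2/3}\log^5d\lesssim d^{3/4},
\]
which is (i).

\emph{Case 2: some $S_i$, say $S_1$, is isomorphic to $A_n$ with $n\ge d^{2/3}$.}
As $\dim U_1\le d\le n^{3/2}$, Theorem~\ref{thm:simple}(b) identifies $U_1$ with $\mbf{1}^\perp$ in such a way that $N_1$ acts as $A_n$ up to scalars. Scalars cancel in commutators, so $K=[N_1,N_1]$ acts exactly as $A_n$. Since $\mb{C}^d$ is a multiple of $U_1$, and equivalent unitary representations are unitarily equivalent, we may identify $\mb{C}^d$ unitarily with $\mbf{1}^\perp\otimes\mb{C}^r$ so that $K=A_n\otimes I$.

No other $S_i$ is isomorphic to $A_n$, since \eqref{eq:tensor} would then give $(n-1)^2\le d$. So $G$ normalizes $N_1$, and hence $K$. For $n\ge7$, every automorphism of $A_n$ is conjugation by an element of $\mf{S}_n$. Thus for each $g\in G$ there is $\sigma\in\mf{S}_n$ such that $(\sigma\otimes I)^{-1}g$ commutes with $K$. By Schur's lemma this unitary map has the form $I\otimes u$, which gives (ii).
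\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:primitive}]
Since $F_k(G)\le1$, we may take $d$ large enough for Lemma~\ref{lem:structure} to apply.

Suppose that (i) holds, and let $\mbf{v}$ be a unit vector. The quantity $\snorm{\proj_W(g\mbf{v})}_2$ depends on $g$ only through $gZ$. Apply Lemma~\ref{lem:projection} with $m=d$ and $M=d^{-1/2}$ to the singletons $\{g\mbf{v}\}$, one for each coset of $Z$. This gives
\[
F_k(G)\lesssim\frac{k+d^{3/4}}{d}\lesssim\Bigl(\frac kd\Bigr)^{1/4}\lesssim\frac{1}{\log(2d/k)}.
\]

Suppose that (ii) holds. Let $\Gamma$ be the group of all maps $\sigma\otimes u$ on the larger space $\mb{C}^n\otimes\mb{C}^r$, which has dimension $d+r$. This group permutes the $r$-dimensional blocks $\mbf{e}_i\otimes\mb{C}^r$. A subspace of dimension at least $k+r$ meets $\mbf{1}^\perp\otimes\mb{C}^r$ in dimension at least $k$, and passing to this intersection can only shorten projections. So Proposition~\ref{prop:permutation} gives
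\[
F_k(G)\le F_{k+r}(\Gamma)\lesssim\frac{1}{\log\bigl(2(d+r)/(k+r)\bigr)}.
\]
Finally, $r=d/(n-1)\le\sqrt d$ for large $d$, so $k+r\le2\sqrt{dk}$ and
\[
\frac{2(d+r)}{k+r}\ge\max\bigl\{2,\sqrt{d/k}\bigr\}\ge(2d/k)^{1/3}.\qedhere
\]
\end{proof}

\section{Real subspaces}\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Regard $X$ as a transitive subset of $\mb{C}^d$, and let $P$ be the matrix of the rank $k$ orthogonal projection given by Theorem~\ref{thm:complex}. Its entrywise conjugate $\overline P$ is also an orthogonal projection. So $T=P+\overline P$ is a real symmetric matrix with $T\succeq P\succeq0$, and by the min-max principle it has at least $k$ eigenvalues that are at least $1$. Let $W\subseteq\mb{R}^d$ be spanned by $k$ corresponding orthonormal real eigenvectors. Then $\proj_W\preceq T$. Since each $\mbf{x}\in X$ is real,
\[
\snorm{\proj_W\mbf{x}}_2^2\le\sang{T\mbf{x},\mbf{x}}=2\snorm{P\mbf{x}}_2^2\lesssim\frac{1}{\log(2d/k)}.\qedhere
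\]
\end{proof}

\end{document}
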